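\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Optimal Hardy--Sobolev--Maz'ya inequalities]{Optimal weighted fractional Hardy--Sobolev--Maz'ya inequalities with singularities on a flat submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

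\begin{abstract}
We determine, up to constants, the largest rearrangement-invariant remainder in the sharp weighted fractional Hardy inequality with the singularity on a flat submanifold of codimension $1\le k<d$. The result covers all $p>1$ and $0<s<1$, and the estimate is stable as $s\to1$. It strengthens the known fractional and local Hardy--Sobolev--Maz'ya inequalities, reaches their missing endpoint $q=p$, and shows that the best constant vanishes exactly like $(q-p)^2$. For a singularity at the origin, we prove that the optimal power of the logarithmic weight is $1+q/p$.
\end{abstract}

\maketitle

\section{Introduction}

A Hardy--Sobolev--Maz'ya inequality bounds a Sobolev norm by the deficit in a sharp Hardy inequality. The first such result is due to Maz'ya \cite{Mazya}. For the $p$-Dirichlet energy and a flat singular set, it was extended to $p\ge2$ by Barbatis, Filippas and Tertikas \cite{BFT}, and recently to $1<p<2$ by Banerjee, Kijaczko and Sahu \cite{BKS}. The fractional theory rests on the ground state representation of Frank and Seiringer \cite{FS}; see \cite{DF,DK1,DK2,Sloane} for half-spaces and domains, and Kijaczko and Sahu \cite{KS} for flat submanifolds. In this article we find the best possible rearrangement-invariant remainder in the setting of \cite{KS}.

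\smallskip

Let $1\le k\le d$ and $m=d-k$. We write $x=(x_k,x')\in\R^k\times\R^m$ and set
\[
\delta(x)=|x_k|,\qquad K=\{\delta=0\},\qquad \Omega=\R^d\setminus K .
\]
Unless stated otherwise, we assume that
\begin{equation}\label{par}
0<s<1,\qquad p>1,\qquad \al,\be\in(-k,sp),\qquad \ga:=\frac{k+\al+\be-sp}{p}\ne0 .
\end{equation}
We call $u$ \emph{admissible} if $u\in C^1_c(\R^d)$ when $\ga>0$, and $u\in C^1_c(\Omega)$ when $\ga<0$. Its Hardy deficit is
\[
D(u):=\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}|x_k|^\al|y_k|^\be\,dx\,dy-\mathcal C\int_{\R^d}\frac{|u(x)|^p}{|x_k|^{sp-\al-\be}}\,dx ,
\]
where $\mathcal C$ is the sharp constant of \cite[Theorem 1.1]{KS}:
\begin{equation}\label{const}
\mathcal C=A\int_0^1r^{sp-1}(r^{-\al}+r^{-\be})|1-r^{\ga}|^p\,\Phi(r)\,dr .
\end{equation}
Here $A=\pi^{m/2}\Gamma(\frac{k+sp}2)/\Gamma(\frac{d+sp}2)$ and $\Phi(r)=\int_{\mathbb S^{k-1}}|e_1-r\sigma|^{-k-sp}\,d\sigma$.

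It is convenient to use the dilation invariant measure $\mu$ on $\Omega$ and the function $w$ given by
\[
d\mu=\frac{dx}{|x_k|^d},\qquad w(x)=|x_k|^{(d+\al+\be-sp)/p}u(x).
\]
The Hardy integral is then $\int|w|^p\,d\mu$. In this notation, \cite[Theorem 1.5]{KS} states that
\begin{equation}\label{HSM}
D(u)\ge C_0\Big(\int_\Omega|w|^q\,d\mu\Big)^{p/q}
\end{equation}
if $k<d$, $\al+\be\in(-k,sp)$, and either $sp<d$ and $p<q\le\frac{dp}{d-sp}$, or $sp=d$ and $q>p$. The inequality fails for $q=p$, because $\mathcal C$ is sharp.

\smallskip

Let $w^*(t)=\inf\{\lambda\ge0:\mu(|w|>\lambda)\le t\}$ be the decreasing rearrangement of $w$ with respect to $\mu$. For a nonincreasing $f\ge0$ on $(0,\infty)$, define
\begin{equation}\label{N}
\cN(f):=\cZ(f)+\int_1^\infty\Big(\sup_{1\le\tau\le t}\tau f(\tau)^p\Big)\frac{dt}{t\ln^2(et)},
\end{equation}
where
\[
\cZ(f):=\begin{dcases}
\int_0^1f(t)^p\,t^{-sp/d}\,dt,& sp<d,\\
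\int_0^1\frac{f(t)^p}{t\ln^p(e/t)}\,dt,& sp=d,\\
f(0^+)^p,& sp>d .
\end{dcases}
\]
The term $\cZ$ is the familiar Lorentz, Brezis--Wainger \cite{BW} or supremum norm of the Sobolev embedding, raised to the power $p$. The second term in \eqref{N} records the effect of subtracting the sharp Hardy term. The following two theorems are our main result.

\begin{theorem}[Endpoint weighted fractional Hardy--Sobolev--Maz'ya inequality]\label{T1}
Let $1\le k<d$ and assume \eqref{par}. Then, for every admissible $u$,
\begin{equation}\label{main}
(1-s)\,D(u)\ge c\,\cN(w^*).
\end{equation}
The constant $c>0$ depends only on $d$, $p$, and positive lower bounds for $s$, for $|\ga|$ and, if $sp\ne d$, for $|sp-d|$.
\end{theorem}

\begin{theorem}[Optimality of the remainder]\label{T2}
Let $1\le k<d$ and assume \eqref{par}. There is $C=C(d,k,s,p,\al,\be)$ with the following property. For every bounded nonincreasing $f\ge0$ with bounded support, there exists $u\in C_c^1(\Omega)$ such that
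\[
w^*\ge f\quad\text{on }(0,\infty)\qquad\text{and}\qquad D(u)\le C\,\cN(f).
\]
\end{theorem}

Thus $\inf\{D(u):w^*\ge f\}$ is comparable to $\cN(f)$. In particular, a rearrangement-invariant Banach function norm $\|\cdot\|_X$ on $(\Omega,\mu)$ satisfies $\|w\|_X^p\le CD(u)$ for all admissible $u$ if and only if $\|g\|_X^p\le C'\cN(g^*)$ for all $g$. (Unbounded $g^*$, or $g^*$ with unbounded support, are reached by the Fatou property.) The gain over \eqref{HSM} is strict: the function $f(t)=(\ln(e+t)/(1+t))^{1/p}$ lies in $L^q(0,\infty)$ for every $q>p$, while $\cN(f)=\infty$. We record some explicit consequences.

\begin{corollary}\label{C}
Let $1\le k<d$, assume \eqref{par}, and let $u$ be admissible.
\begin{enumerate}
\item[(i)] At the endpoint $q=p$ we have $(1-s)D(u)\ge c\int_0^\infty w^*(t)^p\ln^{-2}(e+t)\,dt$, and
\begin{equation}\label{endpoint}
(1-s)D(u)\ge c\int_{\R^d}\frac{|u(x)|^p}{|x_k|^{sp-\al-\be}}\,\ln^{-2}\Big(\frac{1+|x|^2}{|x_k|}\Big)\,dx .
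\end{equation}
The power $2$ of the logarithm cannot be decreased.
\item[(ii)] Inequality \eqref{HSM} holds for $p<q\le\frac{dp}{d-sp}$ if $sp<d$, and for $p<q<\infty$ if $sp\ge d$. With the other parameters fixed, its best constant is comparable to $(q-p)^2$ as $q\downarrow p$.
\item[(iii)] If $sp=d$ and $(1-s)D(u)\le1$, then $\int_{\{|w|\ge1\}}\exp(c|w|^{p/(p-1)})\,d\mu\le C$. If $sp>d$, then $(1-s)D(u)\ge c\sup|w|^p$.
\end{enumerate}
\end{corollary}

The factor $1-s$ in \eqref{main} allows us to pass to the local case.

\begin{theorem}[The local inequality]\label{T3}
Let $1\le k<d$, $p>1$, $\al,\be\in(-k,p)$ and $k+\al+\be\ne p$. Define $\ga$, $w$ and $\cN$ with $s=1$. There is $c>0$ such that, for all $u\in C_c^1(\Omega)$,
\[
D_1(u):=\int_{\R^d}|\nabla u|^p|x_k|^{\al+\be}\,dx-|\ga|^p\int_{\R^d}\frac{|u|^p}{|x_k|^{p-\al-\be}}\,dx\ge c\,\cN(w^*).
\]
\end{theorem}

For $\al=\be=0$ this strengthens the inequalities for flat singular sets in \cite{Mazya}, \cite[Theorem C]{BFT} and \cite[Theorem 1.1]{BKS}. (For $p<k$, functions not vanishing near $K$ are reached by the usual cut-off.)

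For $k=1$, the measure $\mu$ is the hyperbolic volume on each half-space. In that setting, the case $s=1$, $p=2$, $\al=\be=0$ of \eqref{endpoint} follows from the Poincar\'e--Hardy inequality of Berchio, Ganguly and Grillo \cite{BGG}. Mihula \cite{Mihula} found the optimal rearrangement-invariant targets for Sobolev inequalities in the hyperbolic space, with no term subtracted from the energy. Fractional remainders of other kinds, involving a second distance function or the distance to virtual extremals, are studied in \cite{BGS,DY,KSz}.

\smallskip

For $k=d$, inequality \eqref{HSM} needs a logarithmic correction. The next theorem gives the optimal one.

\begin{theorem}[Optimal logarithmic Hardy--Sobolev--Maz'ya inequality]\label{T4}
Let $k=d\ge1$ and assume \eqref{par}. Let $p\le q\le\frac{dp}{d-sp}$ if $sp<d$, and $p\le q<\infty$ if $sp\ge d$. There is $c=c(d,s,p,q,\al,\be)>0$ such that, for all $R>0$ and all admissible $u$ supported in $B(0,R)$,
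\begin{equation}\label{log}
D(u)\ge c\bigg(\int_{B(0,R)}\frac{|u(x)|^q\,|x|^{\frac qp(d+\al+\be-sp)-d}}{\ln^{1+q/p}(4R/|x|)}\,dx\bigg)^{p/q}.
\end{equation}
The inequality fails if the integrand is multiplied by a positive function tending to $\infty$ as $x\to0$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite[Theorem 1.6]{KS}, the power of the logarithm is $q$. Theorem \ref{T4} improves it whenever $q>p/(p-1)$. It also shows that the power $q$ is too small when $p\le q<p/(p-1)$; for $p<2$ the argument in \cite{KS} actually yields the power $2q/p\ge1+q/p$. The power $1+q/p$ is known in the local case \cite{BFT,GP}, and in the unweighted fractional case for $p=2$ \cite{Tz}.
\end{remark}

The main step of the proof is that, for every $p>1$, the deficit controls in $L^2$ the increment of $|\delta^\ga u|^{p/2}$ under the map $(x_k,x')\mapsto(2x_k,x')$. This map rescales $\mu$, so the estimate becomes a one-dimensional recursion for $w^*$.

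Section \ref{S2} contains the ground state representation and the tools used with it. In Section \ref{S3} we prove Theorems \ref{T1} and \ref{T3}. Test functions are constructed in Section \ref{S4}, where Theorem \ref{T2} and Corollary \ref{C} are proved. Section \ref{S5} is devoted to the case $k=d$.

\section{The ground state representation}\label{S2}

In this section $1\le k\le d$. In Sections \ref{S2} and \ref{S3}, the constants implied by $\lesssim$ and $\asymp$ depend only on $d$, $p$ and a lower bound for $|\ga|$, unless we say otherwise. Note that \eqref{par} bounds $|\al|$, $|\be|$ and $|\ga|$ from above in terms of $d$ and $p$.

\subsection{Pointwise estimates}
For $a,b\ge0$ and $0\le\vt\le1$, put
\[
\Psi_\vt(a,b)=|a-b|^2\big(|a-b|+\vt(a+b)\big)^{p-2},\qquad\Psi_\vt(a,a)=0.
\]
We will use the elementary relations
\begin{equation}\label{elem}
|a-b|^2(a+b)^{p-2}\asymp|a^{p/2}-b^{p/2}|^2,\qquad |a-b|^p\lesssim\Psi_\vt(a,b)+\vt^p(a+b)^p .
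\end{equation}
For the second one, distinguish whether or not $|a-b|\ge\vt(a+b)$.

The next lemma is a form of Fischer's two-sided estimate \cite{Fischer}, whose local predecessor is in \cite{PTT}. We include a proof.

\begin{lemma}\label{L1}
Let $a,b\ge0$, $0<t<1$ and $\vt=1-t$. Then
\[
t^{\max\{p,2\}}\Psi_\vt(a,b)\lesssim|a-tb|^p-\vt^{p-1}(a^p-tb^p)\lesssim t\,\Psi_\vt(a,b).
\]
\end{lemma}

\begin{proof}
Assume $\Delta:=|a-b|>0$, and let $z=(a-tb)/\vt$. By Taylor's formula,
\[
B(y):=|y|^p-a^p-pa^{p-1}(y-a)\asymp|y-a|^2(|y-a|+a)^{p-2},\qquad y\in\R .
\]
Since $a=\vt z+tb$ and $|z-a|=t\Delta/\vt$, the middle expression in the lemma equals
\[
\vt^pB(z)+t\vt^{p-1}B(b)\asymp t^2\Delta^2(t\Delta+\vt a)^{p-2}+t\vt^{p-1}\Delta^2(\Delta+a)^{p-2}.
\]
We have $t(\Delta+\vt a)\le t\Delta+\vt a\le\Delta+\vt a$ and $\Delta+\vt a\asymp\Delta+\vt(a+b)$. Hence the first term on the right lies between constant multiples of $t^{\max\{p,2\}}\Psi_\vt$ and $t^{\min\{p,2\}}\Psi_\vt$. The second is $\lesssim t\Psi_\vt$, because $\vt(\Delta+a)\le\Delta+\vt a\le\Delta+a$.
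\end{proof}

\begin{lemma}\label{L2}
For $n\ge1$ and $a_0,\dots,a_n\ge0$,
\[
|a_0^{p/2}-a_n^{p/2}|^2\lesssim n^{p-1}\sum_{i=0}^{n-1}\Psi_{1/n}(a_i,a_{i+1}).
\]
\end{lemma}

\begin{proof}
Write $\Psi_i=\Psi_{1/n}(a_i,a_{i+1})$. If $p\ge2$, then $\Psi_i\gtrsim n^{2-p}|a_i^{p/2}-a_{i+1}^{p/2}|^2$ by \eqref{elem}, and the Cauchy--Schwarz inequality applies.

Let $p<2$. Put $\Delta_i=|a_i-a_{i+1}|$, $V=\sum\Delta_i$ and $M=\max a_i\le a_0+V$. By the Cauchy--Schwarz inequality and the concavity of $t^{2-p}$,
\[
V^2\le\sum_i\Psi_i\cdot\sum_i\Big(\Delta_i+\frac{2M}n\Big)^{2-p}\le n^{p-1}(3V+2a_0)^{2-p}\sum_i\Psi_i .
\]
The function $V^2(3V+2a_0)^{p-2}$ increases with $V$, and $V\ge|a_0-a_n|$. Therefore $n^{p-1}\sum\Psi_i\gtrsim|a_0-a_n|^2(a_0+a_n)^{p-2}$, and \eqref{elem} finishes the proof.
\end{proof}

\subsection{The representation of the deficit}
Let $e=(e_1,0)\in\R^k\times\R^m$, $a^{\langle t\rangle}=|a|^t\operatorname{sgn}a$, and
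\[
\omega=\delta^{-\ga},\qquad\kappa(x,y)=\frac{\delta(x)^\al\delta(y)^\be+\delta(x)^\be\delta(y)^\al}{2|x-y|^{d+sp}} .
\]
For $u\ge0$ put $v=u/\omega$, so that $w=\delta^{m/p}v$, and
\[
\cR(x,y)=|u(x)-u(y)|^p-(\omega(x)-\omega(y))^{\langle p-1\rangle}\Big(\frac{u(x)^p}{\omega(x)^{p-1}}-\frac{u(y)^p}{\omega(y)^{p-1}}\Big).
\]
Let $\omega_+$ and $\omega_-$ be the larger and the smaller of $\omega(x),\omega(y)$. Set $\vt(x,y)=1-\omega_-/\omega_+$ and $\Psi(x,y)=\Psi_{\vt(x,y)}(v(x),v(y))$. Lemma \ref{L1} with $t=\omega_-/\omega_+$ gives
\begin{equation}\label{two}
\omega_+^p(\omega_-/\omega_+)^{\max\{p,2\}}\,\Psi\lesssim\cR\lesssim\omega_+^{p-1}\omega_-\,\Psi .
\end{equation}
This is trivially true when $\omega_-=\omega_+$.

The following identity comes from \cite{FS,DK1,KS}. We repeat the computation because we do not assume $\al+\be\in(-k,sp)$.

\begin{lemma}\label{L3}
If $u\ge0$ is measurable and $w\in L^p(\mu)$, then $D(u)=\iint\cR\,\kappa\,dx\,dy$.
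\end{lemma}

\begin{proof}
Integrating in $y'$ and using polar coordinates in $y_k$, we get
\begin{equation}\label{polar}
2\int h(\delta(y))\kappa(e,y)\,dy=A\int_0^\infty h(\rho)(\rho^\al+\rho^\be)\rho^{k-1}\Phi(\rho)\,d\rho .
\end{equation}
Away from $\rho=1$, the function $\Phi(\rho)$ is $O((1+\rho)^{-k-sp})$. By \eqref{par}, for some $\ve_0>0$,
\begin{equation}\label{tail}
\frac{(1+\rho^{-\ga p})(\rho^\al+\rho^\be)\rho^k}{(1+\rho)^{k+sp}}=\frac{\rho^{k+\al}+\rho^{k+\be}+\rho^{sp-\al}+\rho^{sp-\be}}{(1+\rho)^{k+sp}}\le4\min\{\rho,1/\rho\}^{\ve_0}.
\end{equation}
So \eqref{polar} converges absolutely for $h(\rho)=(1-\rho^{-\ga})^{\langle p-1\rangle}\mathbf 1_{\{|\ln\rho|>\ve\}}$. On $\rho>1$ substitute $\rho=1/r$ and use $\Phi(1/r)=r^{k+sp}\Phi(r)$. The ranges $\rho>1$ and $\rho<1$ then give the integrand
\[
(1-r^\ga)^{\langle p-1\rangle}r^{sp-1}(r^{-\al}+r^{-\be})\Phi(r)
\]
multiplied by $1$ and by $-r^\ga$, respectively. Hence \eqref{polar} equals $\mathcal C_\ve$, the expression \eqref{const} with the integral restricted to $(0,e^{-\ve})$.

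Let $E_\ve=\{|\ln(\delta(y)/\delta(x))|>\ve\}$. By symmetry and homogeneity,
\[
\iint_{E_\ve}\cR\,\kappa\,dx\,dy=\iint_{E_\ve}|u(x)-u(y)|^p\kappa\,dx\,dy-\mathcal C_\ve\int w^p\,d\mu .
\]
Since $\cR\ge0$, we conclude by monotone convergence as $\ve\to0$.
\end{proof}

Define $\xi(x,y)=|x-y|/\delta(x)$ and $\mathcal P=\{(x,y):\frac15\le\delta(y)/\delta(x)\le5\}$. On $\mathcal P$ we have
\begin{equation}\label{theta}
\vt(x,y)\asymp\frac{|\delta(x)-\delta(y)|}{\delta(x)}\le\xi(x,y).
\end{equation}
Since $\omega^p\delta^{\al+\be}=\delta^{sp-k}$, Lemma \ref{L3} and \eqref{two} give
\begin{equation}\label{lower}
\iint_{\mathcal P}\frac{\Psi(x,y)}{\xi(x,y)^{d+sp}}\,\frac{dx\,dy}{\delta(x)^{k+d}}\lesssim D(u).
\end{equation}

\subsection{Subdivision of segments}
The factor $1-s$ comes from the following variant of an argument of Bourgain, Brezis and Mironescu \cite{BBM}. Given $x,y$ and $n\ge1$, we write $x^i=x+\frac in(y-x)$.

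\begin{lemma}\label{L4}
Let $r>0$ and $0\le b\le2d$. Let $\Gamma\subset\Omega\times\Omega$ be a measurable set such that, for $(x,y)\in\Gamma$, we have $r/2\le\xi(x,y)\le4r$, and $\delta(x)/2\le\delta\le5\delta(x)$ on the segment $[x,y]$. Suppose that $G,H\ge0$ are measurable and
\[
G(x,y)\lesssim n^{p-1}\sum_{i=0}^{n-1}H(x^i,x^{i+1})\qquad\text{for all }(x,y)\in\Gamma,\ n\ge1 .
\]
Then
\[
\iint_\Gamma G\,\frac{dx\,dy}{\delta(x)^b}\lesssim(1-s)\,r^{d+sp}\iint_{\Omega\times\Omega}\frac{H}{\xi^{d+sp}}\,\frac{dx\,dy}{\delta(x)^b}.
\]
\end{lemma}

\begin{proof}
The linear map $(x,y)\mapsto(x^i,x^{i+1})$ has Jacobian $n^{-d}$ and sends $\Gamma$ into $\Sigma_n=\{\frac r{10n}\le\xi\le\frac{8r}n\}$. Therefore
\[
\iint_\Gamma G\,\frac{dx\,dy}{\delta(x)^b}\lesssim n^{p+d}\iint_{\Sigma_n}H\,\frac{dx\,dy}{\delta(x)^b}\lesssim n^{p(1-s)}r^{d+sp}\iint_{\Sigma_n}\frac H{\xi^{d+sp}}\,\frac{dx\,dy}{\delta(x)^b}.
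\]
Divide by $n^{p(1-s)}$ and sum over $n=2^j$, $j\ge0$. Each pair lies in at most seven of the sets $\Sigma_{2^j}$, and $\sum_j2^{-jp(1-s)}\ge(p(1-s)\ln2)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T3}}\label{S3}

Since $D(|u|)\le D(u)$, we may replace an admissible $u$ by $|u|$. Then $w\ge0$ is bounded and belongs to $L^p(\mu)$. We write
\[
\cD=(1-s)D(u),\qquad\nu=\frac{sp}d,\qquad F=w^{p/2},\qquad T(x_k,x')=(2x_k,x').
\]
The first lemma will control $w^*(t)$ for large $t$, and the second for small $t$.

\begin{lemma}\label{L5}
For $1\le k\le d$ we have $\|F-2^{-m/2}F\circ T\|^2_{L^2(\mu)}\lesssim\cD$.
\end{lemma}

\begin{proof}
Put $\phi=v^{p/2}$. The left-hand side equals $\int|\phi(x)-\phi(Tx)|^2\delta(x)^{-k}\,dx$. Let
\[
\Gamma=\big\{(x,y):|y-x|\le4\delta(x),\ (y_k-x_k)\cdot x_k\ge\tfrac12\delta(x)^2\big\}.
\]
For $(x,y)\in\Gamma$ we have $\frac12\le\xi(x,y)\le4$. The function $t\mapsto\delta(x+t(y-x))$ on $[0,1]$ takes values in $[\delta(x),5\delta(x)]$, and its derivative lies in $[\delta(x)/10,4\delta(x)]$. Hence $(x^i,x^{i+1})\in\mathcal P$, and $\vt(x^i,x^{i+1})\asymp1/n$ by \eqref{theta}.

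By Lemma \ref{L2}, the hypothesis of Lemma \ref{L4} holds with $r=1$, $G=|\phi(x)-\phi(y)|^2$ and $H=\Psi\mathbf 1_{\mathcal P}$. Taking $b=k+d$ and using \eqref{lower}, we obtain
\begin{equation}\label{cone}
\iint_\Gamma|\phi(x)-\phi(y)|^2\,\frac{dx\,dy}{\delta(x)^{k+d}}\lesssim\cD .
\end{equation}
If $y\in B_x:=B((4x_k,x'),\delta(x))$, then both $(x,y)$ and $(Tx,y)$ belong to $\Gamma$. Moreover,
\[
|\phi(x)-\phi(Tx)|^2\lesssim\delta(x)^{-d}\int_{B_x}\big(|\phi(x)-\phi(y)|^2+|\phi(Tx)-\phi(y)|^2\big)\,dy .
\]
Integrate against $\delta(x)^{-k}dx$, substitute $x\mapsto T^{-1}x$ in the second term, and apply \eqref{cone}.
\end{proof}

\begin{lemma}\label{L6}
Let $\lambda_j=w^*(2^{-j})$, $b_j=\lambda_{j+1}-\lambda_j$ and $P=\int_0^1w^*(t)^p\,dt$. Then
\[
\lambda_0^p+\sum_{j\ge0}2^{-j(1-\nu)}b_j^p\lesssim\cD+P .
\]
\end{lemma}

\begin{proof}
We use Maz'ya's truncation method \cite{Mazya}. Put
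\[
\cG(g)=\iint_{\{\xi\le1/2\}}\frac{|g(x)-g(y)|^p}{\xi^{d+sp}}\,\frac{dx\,dy}{\delta(x)^{2d}} .
\]
For $\xi\le1/2$, the identity $w=\delta^{m/p}v$ together with \eqref{elem} and \eqref{theta} gives
\[
|w(x)-w(y)|^p\lesssim\delta(x)^m\Psi(x,y)+\xi^p\max\{w(x),w(y)\}^p .
\]
Let $z=(w-\lambda_0)_+$. If $z(x)\ne z(y)$, then the maximum above exceeds $\lambda_0$. Also, $\int_{\{w>\lambda_0\}}w^p\,d\mu\le P$ and $\int_{|h|\le1}|h|^{p-d-sp}\,dh\lesssim(1-s)^{-1}$. Thus, by \eqref{lower},
\begin{equation}\label{Gz}
(1-s)\cG(z)\lesssim\cD+P .
\end{equation}
The functions $g_j=\min\{(w-\lambda_j)_+,b_j\}$, $j\ge0$, satisfy $\sum_j|g_j(x)-g_j(y)|\le|z(x)-z(y)|$. Hence $\sum_j\cG(g_j)\le\cG(z)$.

For $r\le1/3$ let $\Gamma_r=\{r/2\le\xi\le r\}$. For every $x$, the section $\{y:(x,y)\in\Gamma_r\}$ has $\mu$-measure at least $c_1r^d$, where $c_1=c_1(d)>0$. For $j\ge j_0(d)$ we may therefore choose $r\le1/3$ with $c_1r^d=2^{1-j}$.

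Suppose that $b_j>0$. Then $\mu(g_j>0)\le2^{-j}$ and $\mu(g_j=b_j)\ge2^{-j-1}$. So every section of $\Gamma_r$ contains a set of measure at least $2^{-j}$ on which $g_j=0$. Consequently,
\[
2^{-2j}b_j^p\lesssim\iint_{\Gamma_r}|g_j(x)-g_j(y)|^p\,\frac{dx\,dy}{\delta(x)^{2d}}\lesssim(1-s)\,2^{-j(1+\nu)}\cG(g_j).
\]
The last step is Lemma \ref{L4} with $H=|g_j(x)-g_j(y)|^p\mathbf 1_{\{\xi\le1/2\}}$. Its hypothesis follows from H\"older's inequality, since $\xi(x^i,x^{i+1})\le3r/2\le1/2$.

Summing over $j\ge j_0$ and using \eqref{Gz} bounds these terms of the series. The remaining terms and $\lambda_0^p$ are controlled by $\lambda_{j_0}^p\le2^{j_0}P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Constants may now also depend on the lower bounds for $s$ and $|sp-d|$. Write $Z=\cZ(w^*)$, which is finite because $w$ is bounded.

\emph{Step 1.} We have $\lambda_{j+1}=\lambda_0+b_0+\dots+b_j$. The quantity $Z$ is bounded by a constant times
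\[
\sum_{j\ge0}2^{-j(1-\nu)}\lambda_{j+1}^p,\qquad\sum_{j\ge0}\frac{\lambda_{j+1}^p}{(j+1)^p},\qquad\sup_j\lambda_j^p
\]
for $\nu<1$, $\nu=1$ and $\nu>1$, respectively. Apply Young's convolution inequality in the first case, the discrete Hardy inequality in the second, and H\"older's inequality in the third. In each case Lemma \ref{L6} yields
\begin{equation}\label{ZP}
Z\lesssim\cD+P .
\end{equation}

\emph{Step 2.} Let $\Lambda=2^m>1$ and $g=F-\Lambda^{-1/2}F\circ T$. Define
\[
Y(t)=t^{-1/2}\int_0^tF^*(\tau)\,d\tau,\qquad h(t)=t^{-1/2}\int_0^tg^*(\tau)\,d\tau .
\]
Since $\mu(T^{-1}E)=\Lambda\mu(E)$, we have $(F\circ T)^*(t)=F^*(t/\Lambda)$. The functional $F\mapsto\int_0^tF^*$ is subadditive \cite[Chapter 2]{BS}, so
\begin{equation}\label{rec}
Y(t)\le Y(t/\Lambda)+h(t),\qquad t>0 .
\end{equation}
For $j\in\mathbb Z$ put $Y_j=Y(\Lambda^j)$ and $h_j=h(\Lambda^j)$. The function $t^{1/2}h(t)$ is nondecreasing. Hardy's inequality and Lemma \ref{L5} therefore give
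\begin{equation}\label{hj}
\sum_{j\in\mathbb Z}h_j^2\lesssim\int_0^\infty h(t)^2\,\frac{dt}t\le4\|g\|_{L^2(\mu)}^2\lesssim\cD .
\end{equation}

\emph{Step 3.} By the definition of $\cZ$, for $0<\ve\le1$,
\[
Y(\ve)^2\le\int_0^\ve w^*(t)^p\,dt\le\eta(\ve)Z .
\]
Here $\eta(\ve)$ equals $\ve^\nu$, $\sup_{t\le\ve}t\ln^p(e/t)$ or $\ve$ in the three cases, so $\eta(\ve)\to0$ as $\ve\to0$. Applying \eqref{rec} $n$ times and using \eqref{hj}, we get
\begin{equation}\label{Y0}
Y_0^2\lesssim\eta(\Lambda^{-n})Z+n\cD .
\end{equation}
Further, $P\le\eta(\ve)Z+w^*(\ve)^p\le\eta(\ve)Z+\ve^{-2}Y_0^2$. Inserting this in \eqref{ZP} gives
\[
Z\lesssim\big(\eta(\ve)+\ve^{-2}\eta(\Lambda^{-n})\big)Z+(1+n\ve^{-2})\cD .
\]
Choose first $\ve$ small and then $n$ large, and absorb the term containing $Z$. This proves $Z\lesssim\cD$, and then $Y_0^2\lesssim\cD$ by \eqref{Y0}.

\emph{Step 4.} For $\Lambda^{i-1}\le\tau\le\Lambda^i$ we have $\tau w^*(\tau)^p\le Y(\tau)^2\le\Lambda Y_i^2$. By \eqref{rec}, $Y_i\le Y_0+h_1+\dots+h_j$ for $1\le i\le j$. The discrete Hardy inequality and \eqref{hj} now give
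\[
\int_1^\infty\sup_{1\le\tau\le t}\tau w^*(\tau)^p\,\frac{dt}{t\ln^2(et)}\lesssim\sum_{j\ge1}\frac{(Y_0+h_1+\dots+h_j)^2}{j^2}\lesssim Y_0^2+\sum_{j\ge1}h_j^2\lesssim\cD .
\]
Together with Step 3, this proves \eqref{main}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Fix $u\in C_c^1(\Omega)$. Condition \eqref{par} holds for $s$ close to $1$, with $|\ga|$ bounded away from zero. By \eqref{polar}, the constant \eqref{const} can be written as
\[
\mathcal C=2\int_{\{\delta(y)<1\}}|\omega(e)-\omega(y)|^p\kappa(e,y)\,dy .
\]
In this integral and in the energy of $u$, pairs of points at distance larger than a fixed small number contribute $O(1)$ as $s\to1$, by \eqref{tail}. For the remaining pairs we use Taylor's formula, as in \cite{BBM}. With $L=p^{-1}\int_{\mathbb S^{d-1}}|\sigma_1|^p\,d\sigma$, this gives
\[
(1-s)\mathcal C\to L\Big|\frac{k+\al+\be-p}p\Big|^p,\qquad(1-s)D(u)\to L\,D_1(u).
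\]
As $s\to1$, the functions $w$ converge uniformly and have a fixed compact support in $\Omega$. Their rearrangements therefore converge uniformly as well. The constants in Lemmas \ref{L5} and \ref{L6} do not depend on $s$. By Fatou's lemma, both lemmas hold for $s=1$ with $\cD=D_1(u)$. Steps 1--4 above use only these two lemmas, so they apply with $\nu=p/d$.
\end{proof}

\section{Proof of Theorem \ref{T2} and Corollary \ref{C}}\label{S4}

From now on, constants may depend on all the fixed parameters.

\subsection{Test functions}
Choose $\chi\in C_c^\infty((\frac1{2d},5))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac1d,4]$. If $m\ge1$, choose $\psi\in C_c^\infty(\R^m)$ with $0\le\psi\le1$, equal to $1$ on a ball so large that
\[
\mu\{x:\rho\le\delta(x)\le2\rho,\ \psi(x')=1\}\ge\rho^{-m}\qquad\text{for all }\rho>0 .
\]
If $m=0$, put $\psi=1$. For real $N\ge1$ define
\[
g_N(x)=\chi\Big(\frac1N\ln\frac1{\delta(x)}\Big)\psi(x'),\qquad v_N=g_N^2,\qquad u_N=\omega v_N,\qquad w_N=\delta^{m/p}v_N .
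\]

\begin{lemma}\label{L7}
For $1\le k\le d$ we have $D(u_N)\lesssim1/N$. If $k<d$, then
\begin{equation}\label{profile}
w_N^*(t)^p\ge\frac{(2e)^{-m}}t\qquad\text{for }e^{N-1}\le t\le e^{2N-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_N(x)\ne0$, so that $\ln(1/\delta(x))\ge N/(2d)$. By concavity of the logarithm,
\[
\min\{1,|x'-y'|\}\le\frac{\ln(1+|x'-y'|/\delta(x))}{\ln(1+1/\delta(x))}.
\]
It follows that, for every $y\in\Omega$,
\[
|g_N(x)-g_N(y)|\lesssim\frac{\varrho(x,y)}N,\qquad\varrho(x,y):=\Big|\ln\frac{\delta(y)}{\delta(x)}\Big|+\ln\Big(1+\frac{|x'-y'|}{\delta(x)}\Big).
\]
The same bound holds for the increments of $v_N=g_N^2$ and $v_N^{p/2}=g_N^p$. By \eqref{elem},
\[
\Psi_\vt(a,b)\lesssim\vt^{p-2}|a^{p/2}-b^{p/2}|^2+\mathbf 1_{\{p\ge2\}}|a-b|^p .
\]
Hence $\Psi\lesssim N^{-2}(\vt^{p-2}\varrho^2+\varrho^p)$. Lemma \ref{L3}, \eqref{two}, symmetry and homogeneity give
\[
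D(u_N)\lesssim\frac I{N^2}\int_{\{g_N\ne0\}}\frac{dx}{\delta(x)^k}\lesssim\frac IN,\qquad I:=\int\omega_+^{p-1}\omega_-\big(\vt^{p-2}\varrho^2+\varrho^p\big)\kappa\,dy,
\]
where the integrand of $I$ is evaluated at $(e,y)$.

We check that $I<\infty$. Write $\rho=\delta(y)$, so that $\vt\asymp\min\{1,|\ln\rho|\}$. For $|y-e|\le1/2$, the integrand is at most a constant times
\[
|\rho-1|^{p-2}|y-e|^{2-d-sp}+|y-e|^{p-d-sp}.
\]
Since $p-2>-1$, its integral over a shell $|y-e|\asymp r$ is $O(r^{p-sp})$, and this is summable over dyadic $r$. For $|y-e|>1/2$ we have $|y-e|\asymp1+\rho+|y'|$ and $\omega_+^{p-1}\omega_-\le1+\rho^{-\ga p}$. After integration in $y'$, \eqref{tail} bounds this part of $I$ by a constant times
\[
\int_0^\infty\min\{\rho,1/\rho\}^{\ve_0}(1+|\ln\rho|)^{p+2}(1+\vt^{p-2})\,\frac{d\rho}\rho<\infty .
\]

To prove \eqref{profile}, take $\rho=t^{-1/m}/(2e)$. If $\rho\le\delta\le2\rho$, then $N/d\le\ln(1/\delta)\le4N$. Thus $w_N^p\ge\rho^m$ on a set of measure at least $\rho^{-m}>t$.
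\end{proof}

For $0<t\le1$, let $\Theta(t)$ be $t^{1-\nu}$ if $\nu<1$, $\ln^{1-p}(e/t)$ if $\nu=1$, and $1$ if $\nu>1$.

\begin{lemma}\label{L8}
Let $k<d$ and $0<t\le1$. There is a nonnegative $U_t\in C_c^1(\Omega)$ such that $D(U_t)\lesssim\Theta(t)$ and the corresponding function $w$ satisfies $w^*\ge1$ on $(0,t]$.
\end{lemma}

\begin{proof}
If $\nu>1$, or if $t$ is bounded away from zero, a fixed multiple of $u_1$ works by \eqref{profile}. Otherwise choose $r\asymp t^{1/d}$, $r\le1/4$, with $\mu(B(e,r))>t$.

Let $\varphi\ge0$ be smooth, supported in $\overline B(0,1/2)$, and equal to $1$ on $B(0,r)$. A fixed multiple of $\varphi(\cdot-e)$ satisfies the required bound on $w^*$. Its deficit is $\lesssim\|\varphi\|^p_{W^{s,p}(\R^d)}$. Indeed, the weights are bounded on $B(e,3/4)$, and $\int_{|y-e|>3/4}\kappa(x,y)\,dy\lesssim1$ for $|x-e|\le1/2$.

If $\nu<1$, take $\varphi(x)=\varphi_0(x/r)$ with a fixed bump function $\varphi_0$. Then $\|\varphi\|^p_{W^{s,p}}\lesssim r^{d-sp}\asymp\Theta(t)$.

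If $\nu=1$, put $\ell=\ln(1/r)$ and $\varphi(x)=\zeta(\ell^{-1}\ln(1/|x|))$. Here $\zeta$ is smooth and nondecreasing, $\zeta=0$ on $(-\infty,\frac12]$, and $\zeta=1$ on $[1,\infty)$. Then $\|\varphi\|_p^p\lesssim e^{-d\ell/2}$. Substituting $y=|x|z$, we obtain
\begin{align*}
[\varphi]^p_{W^{s,p}}&=|\mathbb S^{d-1}|\int_{\R^d}\int_\R\Big|\zeta\Big(\frac\tau\ell\Big)-\zeta\Big(\frac{\tau-\ln|z|}\ell\Big)\Big|^p\,d\tau\,\frac{dz}{|e-z|^{2d}}\\
&\lesssim\ell^{1-p}\int_{\R^d}\frac{|\ln|z||^p}{|e-z|^{2d}}\,dz .
\end{align*}
The last integral is finite since $p>d$, and $\ell^{1-p}\asymp\Theta(t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We combine the test functions by the hidden convexity of the energy (see \cite{FP}). Let $\varphi_1,\dots,\varphi_n\in C_c^1(\Omega)$ be nonnegative and $u=(\sum\varphi_i^p)^{1/p}$. Then $u\in C_c^1(\Omega)$, because $|\nabla u|\le\sum|\nabla\varphi_i|$ on $\{u>0\}$ and all $\nabla\varphi_i$ vanish where $u=0$. By the triangle inequality in $\ell^p$, $|u(x)-u(y)|^p\le\sum|\varphi_i(x)-\varphi_i(y)|^p$. The Hardy term is additive, so
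\[
D(u)\le\sum_iD(\varphi_i),\qquad u\ge\max_i\varphi_i .
\]
It therefore suffices to find finitely many $\varphi_i$ with $\sum D(\varphi_i)\lesssim\cN(f)$ such that, for each $t$, one of the corresponding rearrangements is at least $f(t)$. We may assume $f\not\equiv0$.

Consider first $t\le1$. If $\nu>1$, take $f(0^+)U_1$. Otherwise, for $j\ge0$, let $t_j=2^{-j}$ if $\nu<1$ and $t_j=\exp(1-2^j)$ if $\nu=1$. The integral over $(t_{j+2},t_{j+1})$ of the weight in $\cZ$ is comparable to $\Theta(t_j)$. Since $f$ is nonincreasing,
\[
\sum_{j\ge0}f(t_{j+1})^p\,\Theta(t_j)\lesssim\cZ(f).
\]
Choose $J$ with $f(0^+)^p\Theta(t_J)\le\cZ(f)$. By Lemma \ref{L8}, the functions $f(t_{j+1})U_{t_j}$, $0\le j<J$, and $f(0^+)U_{t_J}$ take care of $(0,1]$.

For $t\ge1$ and $N=1,2,4,\dots$, put
\[
S_N=\sup\{tf(t)^p:e^{N-1}\le t\le e^{2N-1}\}.
\]
Only finitely many $S_N$ are nonzero. The integral of $1/(t\ln^2(et))$ over $(e^{2N-1},e^{4N-1})$ equals $1/(4N)$, and these intervals are disjoint. Hence $\sum_NS_N/N\le4\cN(f)$. By Lemma \ref{L7}, the functions $((2e)^mS_N)^{1/p}u_N$ take care of $[1,\infty)$.
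\end{proof}

\subsection{Proof of Corollary \ref{C}}
Write $\cN=\cN(w^*)$ and $S(t)=\sup_{1\le\tau\le t}\tau w^*(\tau)^p$. Since $S$ is nondecreasing,
\begin{equation}\label{S}
t\,w^*(t)^p\le S(t)\le\cN\ln(et),\qquad t\ge1 .
\end{equation}

(i) The first inequality follows from \eqref{main}, \eqref{S} and $\int_0^1(w^*)^p\,dt\lesssim\cZ(w^*)$. On the set $\{1+|x|^2\le L\delta(x)\}$ we have $\delta\ge1/L$ and $|x|\le L$, so its measure is $O(L^{2m})$. Thus the logarithmic factor in \eqref{endpoint} has rearrangement $\lesssim\ln^{-2}(e+t)$, and \eqref{endpoint} follows from the Hardy--Littlewood inequality.

If $2$ is replaced by $a\ge0$, either integral is $\gtrsim N^{1-a}$ for $u=u_N$. As $D(u_N)\lesssim1/N$, we need $a\ge2$.

(ii) For $t<1$, the monotonicity of $w^*$ bounds $w^*(t)^p/\cZ(w^*)$ by a constant times $t^{\nu-1}$, $\ln^{p-1}(e/t)$ or $1$ in the three cases. This gives $\int_0^1(w^*)^q\,dt\lesssim\cN^{q/p}$, uniformly for $q$ near $p$. For the critical exponent when $\nu<1$, use $(w^*)^q\lesssim\cZ(w^*)^{q/p-1}(w^*)^pt^{-\nu}$.

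Let $\ve=q/p-1$. By \eqref{S},
\[
\int_1^\infty w^*(t)^q\,dt\le\cN^\ve\int_1^\infty\frac{\ln^{2+\ve}(et)}{t^\ve}\cdot\frac{S(t)\,dt}{t\ln^2(et)}\le\cN^{q/p}\sup_{t\ge1}\frac{\ln^{2+\ve}(et)}{t^\ve}.
\]
The supremum is finite, and it is $O(\ve^{-2})$ for $\ve\le1$. So \eqref{HSM} holds, with $C_0\gtrsim\ve^2$ for small $\ve$.

Conversely, take $N=1/\ve$. By \eqref{profile}, $\int w_N^q\,d\mu\gtrsim N$, and hence $\|w_N\|_{L^q(\mu)}^p\gtrsim N$. Since $D(u_N)\lesssim1/N$, we get $C_0\lesssim\ve^2$.

(iii) If $sp=d$ and $(1-s)D(u)\le1$, then $w^*(t)^{p/(p-1)}\lesssim\ln(e/t)$ for $t<1$, and $\mu(|w|\ge1)\lesssim1$ by \eqref{S}. The exponential bound follows for small $c$. The case $sp>d$ is contained in \eqref{main}. \qed

\section{The case \texorpdfstring{$k=d$}{k=d}}\label{S5}

Here $m=0$, $w=v$, and $Tx=2x$ preserves $\mu$.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
By scaling we may take $R=1$, and as before $u\ge0$. For $n\ge0$ let
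\[
\mathcal A_n=\{2^{-n}\le|x|<2^{1-n}\},\qquad a_n=\|F\|_{L^2(\mathcal A_n,\mu)},\qquad c_n=\|F-F\circ T\|_{L^2(\mathcal A_n,\mu)} .
\]
Then $a_0=0$ and $a_n\le a_{n-1}+c_n$, while $\sum c_n^2\lesssim D(u)$ by Lemma \ref{L5}. The Cauchy--Schwarz inequality and the discrete Hardy inequality give
\begin{equation}\label{an}
\sup_{n\ge1}\frac{a_n^2}n+\sum_{n\ge1}\frac{a_n^2}{n^2}\lesssim D(u).
\end{equation}

Let $E_n$ be the part of the integral in \eqref{lower} taken over $\mathcal A_n\times\mathcal A_n$, so that $\sum E_n\lesssim D(u)$. For the stated range of $q$, the space $W^{s,p}$ of a bounded Lipschitz open set embeds in $L^q$; see \cite{DPV}. We apply this on $\{1<|x|<2\}$, rescale, and use \eqref{elem} and \eqref{theta}:
\[
\Big(\int_{\mathcal A_n}v^q\,d\mu\Big)^{p/q}\lesssim\iint_{\mathcal A_n\times\mathcal A_n}\frac{|v(x)-v(y)|^p}{\xi^{d+sp}}\,\frac{dx\,dy}{|x|^{2d}}+a_n^2\lesssim E_n+a_n^2 .
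\]
On $\mathcal A_n$ we have $\ln(4/|x|)\asymp n$. Since $q\ge p$, the integral in \eqref{log} is at most a constant times
\[
\sum_{n\ge1}\frac{(E_n+a_n^2)^{q/p}}{n^{1+q/p}}\lesssim\Big(\sum_{n\ge1}E_n\Big)^{q/p}+\Big(\sup_{n\ge1}\frac{a_n^2}n\Big)^{q/p-1}\sum_{n\ge1}\frac{a_n^2}{n^2}\lesssim D(u)^{q/p},
\]
where we used \eqref{an}. This proves \eqref{log}.

For the optimality, multiply the integrand by a positive function $M$ with $M(x)\to\infty$ as $x\to0$, and test with $u_N$. This function is supported in $B(0,1)$, and $v_N=1$ on $\{e^{-4N}\le|x|\le e^{-N}\}$. The right-hand side of the modified inequality is therefore
\[
\gtrsim\frac1N\Big(\inf_{0<|x|\le e^{-N}}M(x)\Big)^{p/q}.
\]
By Lemma \ref{L7}, $D(u_N)\lesssim1/N$. Letting $N\to\infty$ gives a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} A. Banerjee, D. Ganguly, V. Sahu, \emph{Quantitative stability for fractional Hardy inequalities: rearrangement-free techniques and Emden--Fowler analysis}, arXiv:2605.15748.

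\bibitem{BKS} A. Banerjee, M. Kijaczko, V. Sahu, \emph{Hardy--Sobolev--Maz'ya inequalities for $1<p<2$}, arXiv:2610.22540.

\bibitem{BFT} G. Barbatis, S. Filippas, A. Tertikas, \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BGG} E. Berchio, D. Ganguly, G. Grillo, \emph{Sharp Poincar\'e--Hardy and Poincar\'e--Rellich inequalities on the hyperbolic space}, J. Funct. Anal. 272 (2017).

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001.

\bibitem{BW} H. Brezis, S. Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations 5 (1980).

\bibitem{DY} S. Deng, D. Yang, \emph{Sharp fractional Hardy--Maz'ya remainders on half-spaces: angular reduction and energy stability}, arXiv:2610.31595.

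\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012).

\bibitem{DF} B. Dyda, R. L. Frank, \emph{Fractional Hardy--Sobolev--Maz'ya inequality for domains}, Studia Math. 208 (2012).

\bibitem{DK1} B. Dyda, M. Kijaczko, \emph{Sharp weighted fractional Hardy inequalities}, Studia Math. 274 (2024).

\bibitem{DK2} B. Dyda, M. Kijaczko, \emph{Sharp fractional Hardy inequalities with a remainder for $1<p<2$}, J. Funct. Anal. 286 (2024).

\bibitem{Fischer} F. Fischer, \emph{A non-local quasi-linear ground state representation and criticality theory}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008).

\bibitem{FP} G. Franzina, G. Palatucci, \emph{Fractional $p$-eigenvalues}, Riv. Mat. Univ. Parma 5 (2014).

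\bibitem{GP} K. T. Gkikas, G. Psaradakis, \emph{Optimal non-homogeneous improvements for the series expansion of Hardy's inequality}, arXiv:1805.10935.

\bibitem{KS} M. Kijaczko, V. Sahu, \emph{Weighted fractional Hardy--Sobolev and Hardy--Sobolev--Maz'ya inequalities with singularities on flat submanifold}, arXiv:2503.19057.

\bibitem{KSz} M. Kijaczko, A. Szczukiewicz, \emph{Fractional Hardy--Maz'ya inequality on a half-space}, arXiv:2609.10832.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{Mihula} Z. Mihula, \emph{Optimal Sobolev inequalities in the hyperbolic space}, arXiv:2305.06797.

\bibitem{PTT} Y. Pinchover, A. Tertikas, K. Tintarev, \emph{A Liouville-type theorem for the $p$-Laplacian with potential term}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{Sloane} C. A. Sloane, \emph{A fractional Hardy--Sobolev--Maz'ya inequality on the upper halfspace}, Proc. Amer. Math. Soc. 139 (2011).

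\bibitem{Tz} K. Tzirakis, \emph{Sharp trace Hardy--Sobolev inequalities and fractional Hardy--Sobolev inequalities}, J. Funct. Anal. 270 (2016).

\end{thebibliography}

\end{document}
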